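\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\par\noindent{\bf Proof:}\ }{\ $\blacksquare$\par\medskip}
\newcommand{\step}[1]{\par\smallskip{\bf Step #1:}\ }
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
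\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf Locally conformally K\"ahler potentials\\[2mm] with a prescribed pseudoconvex shell}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
Let $\gamma$ be a holomorphic contraction of an algebraic cone $C$. A potential of weight $c$ is a positive, strictly plurisubharmonic function on $C\setminus 0$ which $\gamma$ divides by $c$. It defines a locally conformally K\"ahler metric on the quotient. Ornea and Verbitsky proved that if $\gamma$ lies in a holomorphic flow, then a strictly pseudoconvex cross-section of the flow is a level set of potentials of all sufficiently large weights. For an arbitrary contraction, we determine all regular level sets $S$ of potentials and, for each $S$, all possible weights. They form a half-line $(c(S,\gamma),\infty)$, whose endpoint is the largest ratio of two normal derivatives of a relative extremal function. This threshold equals $1$ exactly for the level sets of Vaisman potentials. It stays bounded when $\gamma$ is replaced by its powers, and has a closed formula for spheres. When there is no Vaisman potential, we bound $c(S,\gamma)-1$ from below in terms of the width of $S$, optimally up to a constant factor.
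\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Potentials with a prescribed level set}

\begin{definition}
A Hermitian form $\omega$ on a complex manifold of dimension $n\geq2$ is {\bf locally conformally K\"ahler} (LCK) if $d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$, the {\bf Lee form}.
\end{definition}

The basic example is the quotient of $\C^n\setminus0$ by a homothety, with the form $|z|^{-2}dd^c|z|^2$. Here the function $|z|^2$ can be recovered from the unit sphere and the radial flow.

Ornea and Verbitsky \cite{shells} turned this remark into a general construction. Let $\rho_t$ be an expanding holomorphic flow on an algebraic cone $C$. Let $S$ be a pseudoconvex shell, that is, a strictly pseudoconvex hypersurface which crosses each orbit once and transversally. Their main theorem says that the function $\phi_\lambda$ equal to $e^{\lambda t}$ on $\rho_t(S)$ is a K\"ahler potential for $\lambda\gg0$. It therefore gives an LCK metric on $(C\setminus0)/\langle\rho_t\rangle$. In the converse direction, they obtain a shell from a given potential by averaging it along a flow.

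This leaves two questions. Which hypersurfaces are level sets of potentials, when the potential is not averaged and the monodromy $\gamma$ need not lie in a flow? And for a given hypersurface, which automorphy factors, or equivalently which Lee classes, are possible?

We answer both in Theorem \ref{main}. A hypersurface $S$ is a regular level set of a potential if and only if it bounds a strictly pseudoconvex open set $D$ such that $\bar D$ is holomorphically convex and $\gamma(\bar D)\subset D$. The possible factors $c$ are then exactly those with
\[
c>c(S,\gamma)=\max_S\frac{\partial_{\mathbf n}(h\circ\gamma^{-1})}{\partial_{\mathbf n}h}.
\]
Here $h$ is the relative extremal function of the ring between $S$ and $\gamma^{-1}(S)$, and the normal derivatives are one-sided (see \eqref{slopes}). We also determine which germs along $S$ extend to potentials.

The rest of the paper is a study of this threshold.
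\begin{itemize}
\item For the unit sphere and a linear contraction $A$ with $\|A\|<1$, it is the largest eigenvalue of $(\log AA^*)^{-1}\log A^*A$ (Corollary \ref{sphere}).
\item One always has $c(S,\gamma)\geq1$, with equality if and only if $S$ is a level set of a Vaisman potential (Theorem \ref{rigid}).
\item Suppose there is no Vaisman potential. Among the shells which cross at most $W$ fundamental domains, the infimum of $c(S,\gamma)-1$ is comparable to $e^{-2W/\nu}$, where $\nu$ is read off the Jordan form of $\gamma$ (Theorem \ref{width}).
\item The exact range of $\lambda$ for the functions $\phi_\lambda$ of \cite{shells} is $\lambda>\lambda_0$, with $\lambda_0$ explicit (Proposition \ref{flow}). So these functions need a factor larger than $e^{\lambda_0t}$. This is asymptotically optimal as $t\to0$, but the true threshold has a finite limit as $t\to\infty$ (Theorem \ref{powers}). Hence every exponent $\lambda>0$ is realized on every shell once $t$ is large.
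\end{itemize}

\subsection{LCK manifolds with potential}

We use $d^cf=-df\circ I$ and abbreviate ``plurisubharmonic'' to ``psh''.

\begin{definition}
An automorphism $\gamma$ of a complex variety is a {\bf contraction} to a fixed point $0$ if its iterates converge to $0$ uniformly on compact sets. By an {\bf algebraic cone} we mean an irreducible Stein variety $C$ of dimension $n\geq2$, smooth outside a point $0$, which admits a contraction to $0$. See \cite[Theorem 2.12]{cones} for the comparison with other definitions.
\end{definition}

We fix $C$ and $\gamma$, and write $C^\circ=C\setminus0$ and $M=C^\circ/\langle\gamma\rangle$. The manifold $M$ is compact.

\begin{definition}
A {\bf potential of weight} $c>1$ is a smooth, positive, strictly psh function $\phi$ on $C^\circ$ with $\phi\circ\gamma^{-1}=c\phi$. It is a {\bf potential for} $S$ if $1$ is a regular value of $\phi$ and $S=\phi^{-1}(1)$.
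\end{definition}

The form $\phi^{-1}dd^c\phi$ descends to an LCK form on $M$. Its Lee form is $-d\log\phi$, so the weight determines the Lee class. Every compact LCK manifold with a proper potential and of dimension at least 3 arises in this way \cite{pot,cones}. In dimension 2 we assume, as in \cite{shells}, that the covering is a cone.

\begin{definition}
A potential $\phi$ is a {\bf Vaisman potential} if the Lee form of $\phi^{-1}dd^c\phi$ is parallel for the Levi-Civita connection of this metric.
\end{definition}

A Vaisman potential satisfies $dd^c\log\phi\geq0$ (\cite{vaisman}; see also \cite[Section 3]{lee}).

\subsection{Survey of literature}

The construction of \cite{shells} generalizes that of Gauduchon and Ornea \cite{go} on Hopf surfaces. A contraction need not lie in a flow \cite[Chapter 14]{book}. Nevertheless $M$ always has a potential, because it embeds in a linear Hopf manifold \cite{nonlinear}. The Lee classes on $M$ form an open half-space, by Tsukada \cite{tsukada} in the Vaisman case and by \cite{lee} in general ($n\geq3$). These results do not prescribe a level set.

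A compact LCK manifold with potential whose Lee form has constant length is Vaisman \cite{mm,hopf}. This gives the special case of Theorem \ref{rigid} in which the potentials of all weights are powers of a single function.

The idea of producing an LCK metric by gluing the two sides of a ring with a regularized maximum is due to Brunella \cite{brunella}. He used it for small spheres in Kato surfaces and large weights. What is new here is the exact condition under which potentials can be glued. The extremal function of a ring goes back to Chern, Levine and Nirenberg \cite{cln} and to Bedford and Taylor \cite{bt}. P.~Guan \cite{guan} proved that for rings in $\C^n$ it is $C^{1,1}$ up to the boundary. Our proofs do not use this regularity.

\section{Algebraic cones and level sets of potentials}

\subsection{Algebraic cones}\label{model}

We use the following linear model.

\begin{theorem}[{\cite[Theorem 3.1]{nonlinear}, \cite{cones}}]
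There is a closed holomorphic embedding $C\subset\C^d$, with algebraic image, such that $\gamma$ is the restriction of a linear operator $A$ whose eigenvalues satisfy $0<|\alpha|<1$.
\end{theorem}

We may assume that $C$ spans $\C^d$. Let $\C^d=\bigoplus V_j$ be a decomposition into Jordan blocks of $A$, of sizes $m_j$ and with eigenvalues $\alpha_j$. Put
\begin{equation}\label{nu}
\beta_j=-\log|\alpha_j|,\qquad \nu=\max_j\frac{m_j-1}{\beta_j}.
\end{equation}
Thus $\nu=0$ if and only if $A$ is diagonalizable. Write
\[
A^{-1}=E\,e^{B+N},
\]
where on $V_j$ the operator $E$ is the scalar $|\alpha_j|/\alpha_j$, $B$ is the scalar $\beta_j$, and $N$ is nilpotent. Fix $0<\kappa<\min\beta_j$. Choose bases $e_{j,1},\dots,e_{j,m_j}$ of the $V_j$ with $Ne_{j,k}=\kappa e_{j,k-1}$ and $Ne_{j,1}=0$, and declare their union orthonormal.

The stabilizer of $C$ in $GL(d,\C)$ is an algebraic group containing $A$. It therefore contains the Zariski closures of the groups generated by the unipotent and the semisimple part of $A$. The first is $\{e^{\zeta N}:\zeta\in\C\}$. The second is the diagonal group defined by the multiplicative relations among the $\alpha_j$, and the numbers $e^{\zeta\beta_j}$ satisfy these relations. Hence $C$ is preserved by $e^{\zeta N}$, by $e^{\zeta B}$, and by $E$.

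Let $T$ be the closure of the group generated by $E$ and $e^{iyB}$, $y\in\R$. It is compact, preserves $C$, and acts on each $V_j$ by scalars of modulus 1. Denoting by $z_j$ the component of $z$ in $V_j$, we put
\[
\ell(z)=\max_j\beta_j^{-1}\log|z_j|.
\]
This function is continuous, psh and $T$-invariant on $C^\circ$. It has compact level sets and satisfies $\ell\circ e^{\zeta B}=\ell+\Re\zeta$.

\subsection{Plurisubharmonic functions}

A continuous function is {\bf strictly psh} if locally it stays psh after subtracting a small multiple of $|z|^2$. We need four standard facts.

\begin{description}
\item[(P1)] If $r$ is a defining function of a strictly pseudoconvex open set with compact boundary $S$, then $r+Kr^2$ is strictly psh near $S$ for $K\gg0$.
\item[(P2)] (Richberg; \cite[I.5.21]{demailly}) A continuous strictly psh function on a complex manifold is a uniform limit of smooth strictly psh functions.
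\item[(P3)] (\cite[I.5.18]{demailly}) For $\eta>0$ there is a smooth regularized maximum $\max_\eta(s,t)\geq\max(s,t)$, equal to $\max(s,t)$ when $|s-t|\geq\eta$. It takes pairs of smooth strictly psh functions to smooth strictly psh functions.
\item[(P4)] (Rossi \cite{rossi}) Let $\hat Z$ be the polynomial hull of a compact set $Z\subset\C^d$. Let $U$ be a closed ball centered at $x\in\hat Z$ and disjoint from $Z$. Then for every $f$ holomorphic near $U$ there is $y\in\hat Z\cap\partial U$ with $|f(x)|\leq|f(y)|$.
\end{description}

A compact set $Z\subset C$ is {\bf holomorphically convex} if it equals its hull with respect to ${\mathcal O}(C)$. By Cartan's theorems, this hull is the polynomial hull of $Z$ in $\C^d$. The next lemma is a version of a classical result of Docquier and Grauert \cite{dg}.

\begin{lemma}\label{hull}
Let $\psi$ be a continuous exhaustion function on $C$ with $\psi(0)<1$. Suppose that near each $x$ with $\psi(x)>1$ there is a smooth strictly psh function which vanishes at $x$ and is nonpositive on $\{\psi\leq\psi(x)\}$. Then $Z=\{\psi\leq1\}$ is holomorphically convex.
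\end{lemma}

\begin{proof}
Otherwise $\psi$ attains its maximum over $\hat Z$ at a point $x\notin Z$. Let $P$ be the Levi polynomial at $x$ of the given function, in local coordinates on $C$. Then $P(x)=0$, and $\Re P<0$ on $\hat Z\setminus x$ near $x$. A local holomorphic extension of $e^P$ to $\C^d$ contradicts (P4).
\end{proof}

\begin{remark}\label{exhaust}
Let $\phi$ be a positive continuous function on $C^\circ$ with $\phi\circ\gamma^{-1}=c\phi$, $c>1$. Since $M$ is compact, setting $\phi(0)=0$ gives a continuous exhaustion function on $C$.
\end{remark}

\subsection{Pseudoconvex shells of a contraction}

\begin{definition}
A {\bf $\gamma$-shell} is the boundary $S$ of an open set $D\Subset C$ containing $0$ such that
\begin{description}
\item[1.] $D$ has smooth, strictly pseudoconvex boundary;
\item[2.] $\gamma(\bar D)\subset D$;
\item[3.] $\bar D$ is holomorphically convex.
\end{description}
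We do not assume that $D$ is connected. Since $C$ is connected, $S$ determines $D$.
\end{definition}

Fix a $\gamma$-shell $S$ and a strictly psh defining function $r$ of $D$ near $S$. The {\bf ring} $R=\gamma^{-1}(D)\setminus\bar D$ has boundary $S\cup\gamma^{-1}(S)$, and the sets $\gamma^k(\bar R)$, $k\in\Z$, tile $C^\circ$.

Let $\F$ be the set of continuous functions on $\bar R$ which are psh in $R$, at most $0$ on $S$, and at most $1$ on $\gamma^{-1}(S)$. It is convex and closed under finite maxima. The function $h=\sup_{v\in\F}v$ is the {\bf relative extremal function} of $R$.

\begin{lemma}\label{barrier}
There is $v_0\in\F$, strictly psh and positive in $R$, which equals $\epsilon r$ near $S$ and $1+\delta^{-1}r\circ\gamma$ near $\gamma^{-1}(S)$, for some $\epsilon,\delta>0$.
\end{lemma}

\begin{proof}
Take $\delta$ so small that $U=\{0\leq r\leq2\delta\}$ and $U'=\{-2\delta\leq r\circ\gamma\leq0\}$ are disjoint compact collars in $\bar R$. The compact set $Z=\bar R\setminus\{0\leq r<\delta\}$ does not meet $\bar D$. By holomorphic convexity, there are finitely many $f_k\in{\mathcal O}(C)$ with $\sum|f_k|^2<1$ on $\bar D$ and $\sum|f_k|^2>1$ on $Z$. For $\epsilon'$ small and $K$ large, the strictly psh function $\sigma=K(\sum|f_k|^2+\epsilon'|z|^2-1)$ is negative on $\bar D$ and exceeds $2\delta$ on $Z$.

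Put $\chi=\max(r,\sigma)$ on $U$ and $\chi=\sigma$ on the rest of $\bar R$. Then $\chi$ is continuous, strictly psh, positive off $S$, and equal to $r$ near $S$. Choose $\epsilon$ with $\epsilon\chi<1$. Put $v_0=\max(\epsilon\chi,1+\delta^{-1}r\circ\gamma)$ on $U'$ and $v_0=\epsilon\chi$ elsewhere.
\end{proof}

Define $H=h$ on $\bar R$ and $H=h\circ\gamma^{-1}-1$ on $\gamma(\bar R)$. This function is defined on both sides of $S$ and vanishes on $S$. For $x\in S$, put
\begin{equation}\label{slopes}
p_+(x)=\liminf_{y\to x,\ r(y)>0}\frac{H(y)}{r(y)},\qquad
p_-(x)=\limsup_{y\to x,\ r(y)<0}\frac{H(y)}{r(y)}.
\end{equation}
Then $p_+$ is lower semicontinuous and $p_-$ is upper semicontinuous.

We have $v_0\leq h\leq1$. Also, $h$ is at most the harmonic function on $R$ (for the metric induced from $\C^d$) with the same boundary values, and that function is smooth on $\bar R$. Hence $p_\pm$ are bounded, $p_+\geq\epsilon$, and $p_-\geq0$. The ratio $p_-/p_+$ is upper semicontinuous and does not depend on $r$.

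\begin{definition}
The {\bf threshold} of a $\gamma$-shell $S$ is
\[
c(S,\gamma)=\max_S\frac{p_-}{p_+}<\infty.
\]
\end{definition}

\begin{theorem}\label{main}
Let $\gamma$ be a contraction of an algebraic cone $C$.
\begin{description}
\item[(i)] A hypersurface $S\subset C^\circ$ admits a potential if and only if it is a $\gamma$-shell.
\item[(ii)] A $\gamma$-shell $S$ admits a potential of a given weight $c>1$ if and only if $c>c(S,\gamma)$.
\item[(iii)] Let $S$ be a $\gamma$-shell and $c>1$. Let $\psi$ be a smooth strictly psh function near $S$, with $\psi=1$ and $d\psi=a\,dr$ at the points of $S$. Then $\psi$ agrees near $S$ with a potential for $S$ of weight $c$ if and only if
\begin{equation}\label{between}
(1-c^{-1})\,p_-<a<(c-1)\,p_+\quad\text{everywhere on }S.
\end{equation}
\end{description}
\end{theorem}

\begin{proof}
We prove (iii) in Steps 1--3 and deduce the rest in Step 4.

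\step1 Let $\phi$ be a potential for $S$ of weight $c$, with $d\phi=a\,dr$ along $S$. Let $\chi$ be a cut-off function equal to $1$ near $S$ and supported in a thin collar. For small $\epsilon>0$ the functions $\phi\pm\epsilon\chi r$ are psh. They equal $c^{-1},1,c$ on $\gamma(S),S,\gamma^{-1}(S)$ respectively. By the definition of $H$,
\[
\frac{\phi+\epsilon\chi r-1}{c-1}\leq H\ \text{ on }\bar R,\qquad
\frac{\phi-\epsilon\chi r-1}{1-c^{-1}}\leq H\ \text{ on }\gamma(\bar R).
\]
Divide by $r$, which is positive in the first case and negative in the second. We get $a+\epsilon\leq(c-1)p_+$ and $a-\epsilon\geq(1-c^{-1})p_-$. This proves \eqref{between}.

\step2 Conversely, assume \eqref{between}. In particular $a>0$. The quotient $(\psi-1)/r$ extends continuously to $S$ with value $a$. Since $S$ is compact, for small $\delta>0$ we have
\begin{align*}
1&<\psi<1+(c-1)H&&\text{on }\{0<r\leq\delta\},\\
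c^{-1}&<\psi<1+(1-c^{-1})H&&\text{on }\{-\delta\leq r<0\}.
\end{align*}
Consider the disjoint collars $U_0=\{0\leq r\leq\delta\}$ and $U_1=\{-\delta\leq r\circ\gamma\leq0\}$ in $\bar R$, and on them the strictly psh functions
\[
\psi_0=\frac{\psi-1}{c-1},\qquad \psi_1=\frac{c\,\psi\circ\gamma-1}{c-1}.
\]
The inequalities above say that $0<\psi_k<h$ on $U_k\cap R$, for $k=0,1$.

Let $\Sigma_0=\{r=\delta\}$ and $\Sigma_1=\{r\circ\gamma=-\delta\}$. At each point of $\Sigma_k$, some element of $\F$ exceeds $\psi_k$. By compactness, the maximum $v$ of $v_0$ and finitely many such elements satisfies $v>\psi_k$ on $\Sigma_k$ for both $k$. Replacing $v$ by $(1-\epsilon)v+\epsilon v_0$ with $\epsilon$ small, we may also assume that $v$ is strictly psh. Since $v\geq v_0$, the function $v$ is positive in $R$ and equals $\psi_k$ on $U_k\cap\partial R$.

\step3 Choose $\eta>0$ such that $v>\psi_k+4\eta$ on $\Sigma_k$ and $v>4\eta$ on $R\setminus(U_0\cup U_1)$. By (P2), there is a smooth strictly psh function $\tilde v$ on $R$ with
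\[
v-3\eta<\tilde v<v-2\eta.
\]
Then $\tilde v>\psi_k+\eta$ near $\Sigma_k$, and $\tilde v<\psi_k-\eta$ near $U_k\cap\partial R$.

Put $f=\max_\eta(\tilde v,\psi_k)$ on $U_k\cap R$ and $f=\tilde v$ on the rest of $R$. This function is smooth, strictly psh and positive. It equals $\psi_0$ near $S$ and $\psi_1$ near $\gamma^{-1}(S)$, so it extends to $\bar R$. By the maximum principle, $f<1$ in $R$. Define
\[
\phi=c^k\big(1+(c-1)f\circ\gamma^k\big)\quad\text{on }\gamma^{-k}(\bar R),\quad k\in\Z.
\]
On both sides of $\gamma^{-k}(S)$ this equals $c^k\psi\circ\gamma^k$. Hence $\phi$ is a potential of weight $c$ which agrees with $\psi$ near $S$. Since $0<f<1$ in $R$, we have $\phi^{-1}(1)=S$. This proves (iii).

\step4 The inequality $(1-c^{-1})p_-<(c-1)p_+$ holds on all of $S$ exactly when $c>c(S,\gamma)$. So the condition in (ii) is necessary. If it holds, semicontinuity gives, near each point of $S$, a constant lying strictly between the two sides. A partition of unity then gives a smooth function $a$ satisfying \eqref{between}. Extend $a$ to a neighbourhood of $S$. By (P1), $\psi=1+ar+K(ar)^2$ is strictly psh near $S$ for large $K$, and (iii) applies. This proves (ii), and shows that every $\gamma$-shell admits a potential.

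Finally, let $\phi$ be a potential for a hypersurface $S$, extended as in Remark \ref{exhaust}. Then $D=\{\phi<1\}$ is relatively compact and strictly pseudoconvex, with boundary $S$. We have $\gamma(\bar D)=\{\phi\leq c^{-1}\}\subset D$, and $\bar D$ is holomorphically convex by Lemma \ref{hull}.
\end{proof}

\subsection{Pseudoconvex shells of a flow}

\begin{definition}
An {\bf expanding flow} is an action $\rho_t$ of $\R$ on $C$ by holomorphic automorphisms, smooth on $\R\times C^\circ$, such that $\rho_{-t}$ is a contraction to $0$ for $t>0$. We denote its generator by $X$. A {\bf shell of $\rho$} is a compact, strictly pseudoconvex hypersurface $S\subset C^\circ$ meeting each orbit in $C^\circ$ exactly once. Its {\bf time function} $u$ equals $t$ on $\rho_t(S)$.
\end{definition}

The map $\R\times S\to C^\circ$ is a homeomorphism by invariance of domain, so $u$ is continuous and $S$ is connected. If $S$ is transversal to $X$, then $u$ is smooth. The functions $\phi_\lambda$ of \cite{shells} are $e^{\lambda u}$.

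\begin{proposition}\label{flow}
Let $S$ be a shell of an expanding flow $\rho$.
\begin{description}
\item[(i)] $S$ is a $\rho_{-t}$-shell for every $t>0$, whether or not it is transversal.
\item[(ii)] Suppose $S$ is transversal. Let $\xi$ be the Reeb field of the contact form $d^cu|_S$, and put
\[
\lambda_0=\max_S\ \xi\big(d^cu(X)\big).
\]
Then $\lambda_0\geq0$. For $\lambda>0$, the function $e^{\lambda u}$ is psh if and only if $\lambda\geq\lambda_0$, and strictly psh if and only if $\lambda>\lambda_0$.
\end{description}
\end{proposition}

\begin{proof}
By Remark \ref{exhaust}, $e^u$ extends to an exhaustion function on $C$. Let $D=\{e^u<1\}$. It lies on the pseudoconvex side of $S$, as one sees at a point of $\bar D$ where $|z|$ is maximal. Clearly $\rho_{-t}(\bar D)\subset D$. The sublevel sets of $e^u$ are the translates $\rho_s(\bar D)$, so Lemma \ref{hull} applies. This proves (i).

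For (ii), put $f=d^cu(X)$. The derivative $\xi f$ vanishes at a maximum point of $f|_S$, so $\lambda_0\geq0$. We have
\[
dd^ce^{\lambda u}=\lambda e^{\lambda u}\Omega,\qquad \Omega=dd^cu+\lambda\,du\wedge d^cu.
\]
The form $\Omega$ is $\rho$-invariant, so it suffices to examine it along $S$. On $TS\cap I(TS)$ it is the Levi form, which is positive. The $\Omega$-orthogonal complement of this subspace is spanned by $Y=-I\xi$ and $IY=\xi$.

Now $du(Y)=1=du(X)$, so $X-Y$ is tangent to $S$ and $dd^cu(Y,\xi)=dd^cu(X,\xi)$. Since the flow preserves $d^cu$, Cartan's formula gives
\begin{equation}\label{cartan}
i_Xdd^cu=-df.
\end{equation}
Therefore $\Omega(Y,IY)=\lambda-\xi f$, and (ii) follows.
\end{proof}

\begin{lemma}\label{sasaki}
Let $S$ be a transversal shell of $\rho$. Suppose that $\rho$ extends to a holomorphic action of $\C$, and that $\rho_{iy}(S)=S$ for real $y$. Then $u$ is psh, and it is the relative extremal function of the ring $\{0<u<1\}$. For every $\lambda>0$, the function $e^{\lambda u}$ is strictly psh and the metric $\omega=e^{-\lambda u}dd^ce^{\lambda u}$ has parallel Lee form.
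\end{lemma}

\begin{proof}
Here $u\circ\rho_\zeta=u+\Re\zeta$, so $d^cu(X)=0$ and $\lambda_0=0$. Thus $e^{\lambda u}$ is strictly psh for all $\lambda>0$, and $u=\lim_{\lambda\to0}(e^{\lambda u}-1)/\lambda$ is psh. In particular $u\in\F$.

For $v\in\F$ and $x\in S$, the function $v(\rho_\zeta x)-\Re\zeta$ is bounded and subharmonic on the strip $0<\Re\zeta<1$, and nonpositive on its boundary. By the Phragm\'en--Lindel\"of principle, $v\leq u$.

The holomorphic field $X$ preserves $\omega=\lambda\Omega$, so it is Killing. By \eqref{cartan}, $i_X\omega=\lambda^2d^cu$, so $X$ is metrically dual to $\lambda^2du$. A closed 1-form dual to a Killing field is parallel, and the Lee form is $-\lambda\,du$.
\end{proof}

For spheres, the extremal function is given by the classical complex interpolation between two ellipsoids (see e.g.\ \cite{cs}). This yields a closed formula.

\begin{corollary}\label{sphere}
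Let $A$ be a linear contraction of $\C^n$ and $S$ the unit sphere. Then $S$ admits a potential if and only if $\|A\|<1$. In this case
\[
c(S,A)=\max_{z\neq0}\frac{\langle Pz,z\rangle}{\langle Qz,z\rangle},\qquad P=-\log A^*A,\quad Q=-\log AA^*.
\]
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main} (i). If $\|A\|<1$, then $P$ and $Q$ are positive definite. The unit ball $D$ satisfies $A^{-1}(D)=e^{P/2}(D)$ and $A(D)=e^{-Q/2}(D)$. Apply Lemma \ref{sasaki} to the actions $e^{\zeta P/2}$ and $e^{\zeta Q/2}$. It shows that $H$ is determined by $\langle e^{-HP}z,z\rangle=1$ outside $S$ and by $\langle e^{-HQ}z,z\rangle=1$ inside. Differentiating, with $r=|z|^2-1$, we get $p_+=\langle Pz,z\rangle^{-1}$ and $p_-=\langle Qz,z\rangle^{-1}$.
\end{proof}

\section{Vaisman metrics and the threshold}

\subsection{Shells with a small threshold}

In this subsection $\rho_\zeta=e^{\zeta(B+N)}$, in the notation of Subsection \ref{model}. Since $\|N\|<\min\beta_j$, the norm $|\rho_sz|$ has positive derivative in $s\in\R$. Define $u_0$ on $C^\circ$ by $|\rho_{-u_0(z)}z|=1$. This function is $T$-invariant and satisfies $u_0\circ\rho_s=u_0+s$. Hence $u_0\circ\gamma^{-1}=u_0+1$.

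\begin{definition}
The {\bf width} of a $\gamma$-shell $S$ is $w(S)=\max_Su_0-\min_Su_0$.
\end{definition}

Any other continuous function which $\gamma^{-1}$ increases by $1$ gives the same width up to a bounded error. So $w(S)$ counts the translates of a fixed fundamental ring over which $S$ is spread.

\begin{theorem}\label{width}
Suppose that the number $\nu$ in \eqref{nu} is positive. There is a constant $K$, independent of $S$ and $W$, with the following properties.
\begin{description}
\item[(i)] Every $\gamma$-shell satisfies $c(S,\gamma)-1\geq K^{-1}e^{-2w(S)/\nu}$.
\item[(ii)] For every sufficiently large $W$ there is a $\gamma$-shell with $w(S)\leq W$ and $c(S,\gamma)-1\leq Ke^{-2W/\nu}$.
\end{description}
\end{theorem}

\begin{proof}
Let $\phi$ be a potential for $S$ of weight $e^\lambda$. Put $w=w(S)$ and $Y=\lambda^{-1/2}$. By Theorem \ref{main} (ii), assertion (i) follows from the estimate
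\begin{equation}\label{goal}
w\geq\nu\log Y-K',
\end{equation}
with $K'$ independent of $\phi$. We prove it in Steps 1--4. We may assume that $\lambda$ is smaller than a fixed constant and that $w\leq\nu\log Y$.

The idea is to follow an orbit of $e^{iyN}$. Along it $u_0$ grows like $\nu\log y$, while an averaged version of $\lambda^{-1}\log\phi$ gains only a bounded amount by the time $y=Y$.

\step1 Since $C$ spans $\C^d$, we can fix $z\in C^\circ$ with $N^{m_j-1}z_j\neq0$ for some $j$ with $m_j-1=\nu\beta_j$. For fixed $b\in\R$ and $s=\nu\log y+b$,
\[
|\rho_{-s}e^{iyN}z|^2=\sum_je^{-2s\beta_j}|e^{(iy-s)N}z_j|^2
\longrightarrow
\sum_{m_j-1=\nu\beta_j}e^{-2b\beta_j}\frac{|N^{m_j-1}z_j|^2}{(m_j-1)!^2}
\]
as $y\to+\infty$. The limit exceeds $1$ for $b\ll0$ and is less than $1$ for $b\gg0$. Hence there is $K_1$ such that
\begin{equation}\label{growth}
\big|u_0(e^{iyN}z)-u_0(z)-\nu\log(1+y)\big|\leq K_1\qquad(y\geq0).
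\end{equation}

\step2 The sets $\{u_0<\min_Su_0\}$ and $\{u_0>\max_Su_0\}$ miss $S$. They consist of half-orbits of $\rho_s$ tending to $0$ and to infinity respectively. So the first lies in $D$ and the second lies outside $\bar D$. It follows that $u_0$ has oscillation at most $w+1$ on $\bar R$, where $0\leq\lambda^{-1}\log\phi\leq1$. The $\gamma$-invariant function $\lambda^{-1}\log\phi-u_0$ thus has oscillation at most $w+2$ on $C^\circ$.

Following the averaging argument of \cite{shells}, put
\[
\hat\phi=\mathrm{const}\cdot\int_0^1\!\!\int_Te^{-\lambda s}\,\phi\circ\tau\circ\rho_s\ d\tau\,ds,
\]
with the constant chosen so that $\hat\phi(z)=1$. This function is smooth, psh and $T$-invariant. Since $\gamma^{-1}=E\rho_1$, the inner integral is 1-periodic in $s$, so $\hat\phi\circ\rho_s=e^{\lambda s}\hat\phi$. The averaging preserves inequalities and fixes $e^{\lambda u_0}$. Hence $\lambda^{-1}\log\hat\phi-u_0$ also has oscillation at most $w+2$.

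Let $G(y)=\lambda^{-1}\log\hat\phi(e^{iyN}z)$. Then $G(0)=0$, and \eqref{growth} gives
\begin{equation}\label{G}
|G(y)-\nu\log(1+y)|\leq w+2+K_1.
\end{equation}
In particular $G=O(\log Y)$ on $[0,Y]$, uniformly in $\phi$. To prove \eqref{goal}, it remains to bound $G(Y)$ from above by a constant.

\step3 Put $m=e^{\lambda G}$. The function $\hat\phi(\rho_{s+iy}z)=e^{\lambda s}m(y)$ is subharmonic in $s+iy$, so $m''\geq-\lambda^2m$. Let $\mu=(m-1)/\lambda$. Since $\lambda$ is small and $G=O(\log Y)$, on $[0,Y]$ we have $m\leq2$ and $G\leq\mu\leq G+1$. Therefore $\mu+\lambda y^2$ is convex on $[0,Y]$. It vanishes at $0$, and $\lambda Y^2=1$, so
\begin{equation}\label{chord}
G(y)\leq\frac yY\big(G(Y)+2\big)\qquad(0\leq y\leq Y).
\end{equation}

\step4 The function $F(s,\zeta)=\hat\phi(e^{sB}e^{\zeta N}z)$ is smooth and psh on $\C^2$, and does not depend on $\operatorname{Im}s$. As a function of real $s$ it is positive and convex, with limits $0$ at $-\infty$ and $+\infty$ at $+\infty$. So its derivative is positive, and the equation $F(-g(\zeta),\zeta)=1$ defines a smooth real function $g$ on $\C$, with $g(0)=0$.

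The domain $\{F<1\}=\{\Re s+g(\zeta)<0\}$ has nonnegative Levi form, which means that $g$ is subharmonic. Since $\ell$ is bounded on $\{\hat\phi=1\}$,
\[
g(\zeta)=\ell(e^{\zeta N}z)+O(1)\leq\nu\log(1+|\zeta|)+O(1).
\]
The error terms here depend on $\phi$. We only use the two consequences that the Riesz measure $\varrho$ of $g$ has total mass at most $\nu$, and that $g$ has the Hadamard representation \cite[Chapter 4]{hk}
\[
g(\zeta)=\int\log|1-\zeta/\eta|\ d\varrho(\eta).
\]
Let $\Gamma=\int\log(1+2Y/|\eta|)\,d\varrho(\eta)\geq0$. Then $g\leq\Gamma$ on the disc $|\zeta|\leq2Y$. On the circle $|\zeta|=x$ we have
\[
\Gamma-g(\zeta)\leq\int\log\frac{|\eta|+2Y}{\big||\eta|-x\big|}\ d\varrho(\eta).
\]
The mean of the integrand over $x\in[0,Y/2]$ is a continuous function of $|\eta|/Y\in[0,\infty)$ which tends to $0$ at infinity. It is therefore less than an absolute constant $K_0$. So there is $x\in(0,Y/2)$ such that $g\geq\Gamma-K_0\nu$ on the whole circle $|\zeta|=x$.

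Consider the curve $\zeta(y)=iy-G(y)$. We have
\[
F(-G(y),\zeta(y))=\hat\phi(\rho_{-G(y)}e^{iyN}z)=1,
\]
that is, $g(\zeta(y))=G(y)$. For small $\lambda$ we have $|\zeta(Y)|\leq2Y$, so $G(Y)\leq\Gamma$. Also $\zeta(0)=0$ and $|\zeta(y)|\geq y$, so the curve meets the circle $|\zeta|=x$ at some $y\leq Y/2$. At this point \eqref{chord} gives
\[
\Gamma-K_0\nu\leq G(y)\leq\tfrac12(\Gamma+2).
\]
Thus $G(Y)\leq\Gamma\leq2K_0\nu+2$. With \eqref{G}, this proves \eqref{goal} and (i).

\step5 For (ii) we use the usual rescaling of a Jordan block. For $0<\epsilon<1$, define $\Lambda e_{j,k}=\epsilon^{1-k}e_{j,k}$, so that $\Lambda N\Lambda^{-1}=\epsilon N$. The operator $A_\epsilon=\Lambda A\Lambda^{-1}=E^{-1}e^{-B-\epsilon N}$ has norm less than $1$, and
\[
A_\epsilon^*A_\epsilon-A_\epsilon A_\epsilon^*=e^{-2B}\,[e^{-\epsilon N^*},e^{-\epsilon N}]=O(\epsilon^2).
\]
Both products tend to $e^{-2B}$, so their logarithms also differ by $O(\epsilon^2)$. By Corollary \ref{sphere} and Theorem \ref{main}, the ellipsoid $\{|\Lambda z|=1\}$ admits potentials on $\C^d\setminus0$, with respect to $A$, of all weights $c>1+K_2\epsilon^2$.

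The flow $\rho_s$ is transversal to the ellipsoid and tangent to $C$. So these potentials restrict to potentials for $S_\epsilon=C\cap\{|\Lambda z|=1\}$. Hence $S_\epsilon$ is a $\gamma$-shell with $c(S_\epsilon,\gamma)\leq1+K_2\epsilon^2$.

Let $|z|=1$. The function $|\Lambda\rho_sz|=|e^{s\epsilon N}e^{sB}\Lambda z|$ increases with $s$ and is at least $1$ at $s=0$. At $s=\nu\log\epsilon-1$ it is at most $\|e^{s\epsilon N}\|\,e^{-\min\beta_j}$, which is less than $1$ for small $\epsilon$. Therefore $w(S_\epsilon)\leq\nu\log(1/\epsilon)+1$. Taking $\epsilon=e^{-(W-1)/\nu}$ proves (ii).
\end{proof}

\subsection{Vaisman potentials and pseudoconvex shells}

\begin{theorem}\label{rigid}
Every $\gamma$-shell $S$ satisfies $c(S,\gamma)\geq1$, and the following are equivalent.
\begin{description}
\item[(i)] $c(S,\gamma)=1$.
\item[(ii)] $S$ admits potentials of all weights $c>1$.
\item[(iii)] $S$ admits a Vaisman potential.
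\end{description}
\end{theorem}

\begin{proof}
If $c(S,\gamma)\leq1$, then (ii) holds by Theorem \ref{main}. If $\phi$ is a Vaisman potential, then $dd^c\log\phi\geq0$, so all positive powers of $\phi$ are strictly psh, and again (ii) holds. It remains to show that (ii) implies (i) and (iii).

Assume (ii). Then $c(S,\gamma)\leq1$, and Theorem \ref{width} (i) forces $N=0$. Hence $\ell\circ\gamma^{-1}=\ell+1$.

Take potentials $\phi_m$ for $S$ of weights $e^{\lambda_m}$, with $\lambda_m\to0$. The functions $u_m=(\phi_m-1)/\lambda_m$ are psh. On $\gamma^{-k}(\bar R)$ they lie between $(e^{k\lambda_m}-1)/\lambda_m$ and $(e^{(k+1)\lambda_m}-1)/\lambda_m$, and these bounds tend to $k$ and $k+1$. Let $u$ be the upper semicontinuous regularization of $\limsup u_m$. Then $u$ is psh, $u-\ell$ is bounded, and $u\circ\gamma^{-1}=u+1$. Moreover $u\leq0$ on $D\setminus0$ and $u\geq0$ outside $D$.

For each $z\in C^\circ$, the function $u(e^{\zeta B}z)-\Re\zeta$ is bounded and subharmonic on $\C$, hence constant. Thus
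\[
u\circ e^{\zeta B}=u+\Re\zeta.
\]
As $D$ is open, it follows that $D\setminus0=\{u<0\}$. In particular $e^{iyB}$ preserves $S$, and $e^{sB}(\bar D)\subset\bar D$ for $s\leq0$.

We claim that the flow $e^{sB}$ is transversal to $S$. For $x\in S$, the function $F(s+iy)=r(e^{(s+iy)B}x)$ has positive Laplacian at $0$ and vanishes for $s=0$. Hence $F_{ss}(0)>0$. Since $F(s)\leq0$ for small $s<0$, we must have $F_s(0)>0$.

So each orbit of $e^{sB}$ meets $S$ transversally and exactly once, at the point where it leaves $D$. Therefore $u$ is the time function of $S$, and it is smooth. By Lemma \ref{sasaki}, $e^{\lambda u}$ is a Vaisman potential for $S$, which is (iii). Since $R=\{0<u<1\}$, the same lemma gives $H=u$ on both sides of $S$. Thus $p_+=p_-$, which gives (i).
\end{proof}

\begin{corollary}
The infimum of $c(S,\gamma)$ over all $\gamma$-shells is $1$. It is attained if and only if $A$ is diagonalizable.
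\end{corollary}

\begin{proof}
If $\nu>0$, this follows from Theorem \ref{width}. If $\nu=0$, then $A$ is normal. By Corollary \ref{sphere}, the unit sphere of $\C^d$ admits potentials of all weights, and we restrict them to $C$ as in Step 5 above.
\end{proof}

\subsection{Dependence on the monodromy}

Let $S=\partial D$ be a $\gamma$-shell. Let $\F_+$ and $\F_-$ be the sets of continuous functions $v$ on $C\setminus D$ and on $\bar D\setminus0$ respectively, which are psh off $S$, nonpositive on $S$, and such that $v-\ell$ is bounded above. Let $H_\infty$ be the upper envelope of $\F_+$ outside $S$ and of $\F_-$ inside. For a homothety of $\C^n$ these are, up to a common factor, the Siciak extremal function of $\bar D$ and the pluricomplex Green function of $D$. Define $c_\infty$ in the same way as the threshold, using $H_\infty$ in place of $H$ in \eqref{slopes}.

\begin{theorem}\label{powers}
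Let $S$ be a $\gamma$-shell and $\gamma_t=\gamma^t$, $t\in\Z$. Alternatively, let $S$ be a shell of an expanding flow $\rho$, and put $\gamma=\rho_{-1}$ and $\gamma_t=\rho_{-t}$, $t\in\R$.
\begin{description}
\item[(i)] The number $c_\infty$ is finite, and $c(S,\gamma_t)=c_\infty+O(t^{-1}\log t)$ as $t\to+\infty$. In particular, for any $\lambda>0$ and all large $t$, the shell $S$ admits a potential of weight $e^{\lambda t}$ with respect to $\gamma_t$.
\item[(ii)] If $S$ is a transversal shell of a flow, then $t^{-1}\log c(S,\gamma_t)\leq\lambda_0$ for all $t>0$, and the left-hand side tends to $\lambda_0$ as $t\to0$.
\end{description}
\end{theorem}

\begin{proof}
Choose $b$ with $|\ell|<b$ on $S$. Then $\ell-b\in\F_\pm$. Following the orbits of $e^{sB}$ to the origin, we see that $\{\ell\leq-b\}\subset D$.

\step1 We claim that $v\leq\ell+b$ for all $v\in\F_\pm$. If $v\in\F_+$, replace it by $\max(v,0)$ and extend it by $0$ to a psh function on $C^\circ$. If $v\in\F_-$, note that $v\leq0$ by the maximum principle.

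The function $\Psi(s)=\max_{\ell(z)=0}v(e^{sB}z)=\max_{\ell=\Re s}v$ is subharmonic in $s$ and independent of $\operatorname{Im}s$, hence convex in real $s$. So $\Psi(s)-s$ is convex and bounded above, on $[-b,\infty)$ in the first case and on $(-\infty,-b]$ in the second. It is therefore maximal at $-b$, where it is at most $b$. This proves the claim, except for $v\in\F_-$ at points where $\ell>-b$, and there $v\leq0<\ell+b$.

\step2 For integer $k$ we have $\ell\circ\gamma^{-k}=k+\ell\circ e^{kN}$, which is $k+O(\log|k|)$ on compact subsets of $C^\circ$. So for large $t$ there are numbers $b_t=O(\log t)$, $b_t<t$, with
\[
|\ell-t|+b<b_t\ \text{ on }\gamma_{-t}(S),\qquad |\ell+t|+b<b_t\ \text{ on }\gamma_t(S).
\]
Let $H_t$ be the function $H$ for the contraction $\gamma_t$.

Consider first the ring between $S$ and $\gamma_{-t}(S)$. By Step 1, each $v\in\F_+$ is less than $t+b_t$ on $\gamma_{-t}(S)$. Hence $H_\infty\leq(t+b_t)H_t$. Conversely, let $v$ belong to the family defining $H_t$. Then $(t-b_t)v<\ell-b$ on $\gamma_{-t}(S)$. So $\max((t-b_t)v,\ell-b)$, continued by $\ell-b$, belongs to $\F_+$. Hence $(t-b_t)H_t\leq H_\infty$.

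On the ring between $\gamma_t(S)$ and $S$, the functions defining $H_t$ are at most $-1$ on $\gamma_t(S)$. On this hypersurface $-(t+b_t)<\ell-b$ and $\ell+b<-(t-b_t)$. The same two arguments give $(t+b_t)H_t\leq H_\infty\leq(t-b_t)H_t$. Thus on both sides of $S$,
\[
(t-b_t)\frac{H_t}r\leq\frac{H_\infty}r\leq(t+b_t)\frac{H_t}r.
\]
It follows that
\[
\frac{t-b_t}{t+b_t}\,c(S,\gamma_t)\leq c_\infty\leq\frac{t+b_t}{t-b_t}\,c(S,\gamma_t),
\]
which proves (i).

\step3 For $\lambda>\lambda_0$, the function $e^{\lambda u}$ is a potential for $S$ of weight $e^{\lambda t}$ with respect to $\gamma_t$. This gives the inequality in (ii).

Now let $\lambda>\liminf_{t\to0}t^{-1}\log c(S,\gamma_t)$. Then $\lambda>0$ by Theorem \ref{rigid}. For a sequence $t\to0$, Theorem \ref{main} gives potentials $\phi_t$ for $S$ of weight $e^{\lambda t}$. On the set $\{kt\leq u\leq(k+1)t\}$, both $\phi_t$ and $e^{\lambda u}$ take values in $[e^{\lambda kt},e^{\lambda(k+1)t}]$. So $\phi_t\to e^{\lambda u}$ locally uniformly, and $e^{\lambda u}$ is psh. By Proposition \ref{flow}, $\lambda\geq\lambda_0$.
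\end{proof}

\subsection{Examples}

\begin{example}
Let $S$ be the unit sphere in $\C^2$, and let
\[
\rho_t=e^{tL},\qquad L=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad 0<b\leq2.
\]
The quotients by $\rho_t$, $t>0$, are non-diagonal Hopf surfaces. Define $\sigma$ by $\sinh\sigma=bt/2$. Then $\|\rho_{-t}\|=e^{\sigma-t}<1$, so $S$ is a shell of $\rho$. For $A=\rho_{-t}$ one finds $P=2(t-\sigma J_-)$ and $Q=2(t-\sigma J_+)$, where
\[
J_\pm=\frac1{\cosh\sigma}\begin{pmatrix}\pm\sinh\sigma&-1\\-1&\mp\sinh\sigma\end{pmatrix}
\]
are reflections. The matrix $Q^{-1}P$ has determinant $1$ and half-trace $1+2\sigma^2\tanh^2\sigma/(t^2-\sigma^2)$. By Corollary \ref{sphere},
\[
\sinh\Big(\tfrac12\log c(S,\rho_{-t})\Big)=\frac{\sigma\tanh\sigma}{\sqrt{t^2-\sigma^2}}.
\]

For $b<2$ the shell is transversal, and letting $t\to0$ gives $\lambda_0=b^2/\sqrt{4-b^2}$. The weights obtained from $e^{\lambda u}$ are those above $e^{\lambda_0t}$, whereas the true threshold tends to $1$ as $t\to\infty$.

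For $b=2$ the flow is tangent to $S$ along the circle $z_1+z_2=0$. There $e^{\lambda u}$ is not differentiable, so it is never a potential. Still, for every $t$, the sphere admits potentials of all weights above the threshold just computed.
\end{example}

\begin{example}
A shell of a flow on $\C^2$ is homotopy equivalent to $S^3$, but a $\gamma$-shell need not be. Write $z=x+iy$ with $x,y\in\R^2$, and fix a unit vector $x_0\in\R^2$. The function $\psi=(|x-x_0|^2-1)^2+3|y|^2$ is a strictly psh exhaustion with $\psi(0)=0$. Hence $\{\psi=1/2\}\cong S^1\times S^2$ is a $\gamma$-shell for $\gamma(z)=\epsilon z$ with $\epsilon$ small. It is therefore a level set of a potential on the classical Hopf surface. Any such potential has critical points, since $\C^2\setminus0$ is not diffeomorphic to $\R\times S^1\times S^2$.
\end{example}

\begin{example}
Holomorphic convexity does not follow from the other two conditions on a $\gamma$-shell. The domain $D=\{(\log|z_1-1|)^2+|z_2|^2<1\}$ in $\C^2$ is bounded, strictly pseudoconvex and contains $0$. So $\epsilon\bar D\subset D$ for small $\epsilon$. However, the hull of $\bar D$ contains the point $(1,0)\notin\bar D$. By Theorem \ref{main}, $\partial D$ admits no potential of any weight, for any contraction.
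\end{example}

\end{document}
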